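# Carbon Nanotube–Substrate Interface Polarity at All Diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge transferred between a carbon nanotube and a supporting metal is obtained exactly, for any diameter and any number of walls, in a continuum model that combines a short-range contact dipole with arbitrary linear screening around the circumference. The polarity of the interface is set by a single threshold for the work function mismatch. This threshold is monotonic in every multipole polarizability of the tube and is therefore bounded by closed expressions. With parameters published for graphene on metals, it is below 36% of the flat-sheet value for every tube wider than 0.7 nm, so a wide tube does not approach graphene. The threshold falls with diameter for single-walled tubes and reaches a plateau for thick multiwalled tubes. The polarity can thus reverse with diameter without any curvature-induced hybridization. On clean gold, however, a reversal requires a contact dipole more than 2.7 times that of graphene.

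---

Most electrical measurements on carbon nanotubes involve a side contact with a metal, and the charge that crosses this interface decides whether the tube is n- or p-type. Czerw *et al.* [1] inferred from tunneling spectra that the interface potential of multiwalled tubes on Au is almost constant at large diameter and changes sign near 5 nm. They argued that geometry cannot change the sign and attributed the reversal to curvature-induced hybridization. Their calculations covered two end points: a (5,5) tube, and a flat sheet taken as the large-diameter limit.

The flat interface has since been understood quantitatively. Giovannetti, Khomyakov and co-workers [2,3] showed that physisorbed graphene is p-type only if the work function of the metal exceeds its own by more than a short-range potential step of about 0.9 eV. For tubes, an early self-consistent calculation is due to Xue and Datta [4]. The closest work to ours is that of Nishidate and Hasegawa [5], who combined first-principles results for selected armchair tubes with a rigid-band model of transfer doping. It is also known that localized dipoles have a reduced effect in nanotube contacts [6], and a recent analytical theory adds metal-induced gap states to a capacitor model [7]. To our knowledge, none of these treatments solves the electrostatics of a polarizable tube on a contact dipole, or gives bounds that hold for every tube. In this letter we do both. We obtain the polarity as a function of diameter, the large-diameter plateau, and the smallest dipole that can cause a reversal.

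The model is the cylindrical version of that in Refs. [2,3]. The image plane of the metal is $z=0$. The outermost sheet of induced charge on the tube is a rigid cylinder of radius $R=D/2$, with its axis at height $H=R+d$. Let $\psi(x,z)$ be the lowering of the electron potential energy relative to the vacuum level of the clean metal. It is bounded, and harmonic outside the tube. We use Gaussian units and make three assumptions.

First, all short-range chemistry enters as a potential step $\psi(x,0)=\Delta(x)$, which is even, bounded and integrable. It may include curvature-induced hybridization. When it does not, we use the step $\Delta_c$ of a flat sheet at the local gap,

$$\Delta(x)=\Delta_c\big(\sqrt{x^2+H^2}-R\big). \tag{1}$$

Second, the tube responds linearly to the nonuniform part of the potential. In polar coordinates about its axis, an incident harmonic $b_m(r/R)^m\cos m\theta$ induces $-\beta_m b_m(R/r)^m\cos m\theta$, with $0\le\beta_m\le1$. These reflection coefficients are the exterior counterparts of the response functions of Ref. [8]. They are otherwise arbitrary, so they may describe any chirality and any inner walls.

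Third, the tube gives up $q$ electrons per unit length, where

$$q=N(\mu),\qquad \mu=w-\bar\psi . \tag{2}$$

Here $w=W_{\rm metal}-W_{\rm tube}$ is the work function mismatch, $\bar\psi$ is the mean of $\psi$ around the wall, and $\mu$ is the depth of the Fermi level below the neutral level. The integrated density of states $N$ may be any continuous nondecreasing function with $N(0)=0$.

This problem reduces exactly to one equation,

$$\mu+2e^2\Lambda\,N(\mu)=w-w_c . \tag{3}$$

With $t=R/2H$ and $\tilde\Delta(k)=\int\Delta(x)\cos kx\,dx$, the constants are

$$w_c=\frac1\pi\int_0^\infty G(k)\tilde\Delta(k)\,dk,\qquad G(k)=e^{-kH}\sum_{m\ge0}A_m\frac{(kR)^m}{m!},\qquad \Lambda=\ln\frac1t-\sum_{m\ge1}\frac{A_mt^m}{m}, \tag{4}$$

where $A_m$ is the unique bounded solution of

$$A_0=1,\qquad A_n=\beta_n\sum_{m\ge0}A_mT_{mn}\quad(n\ge1),\qquad T_{mn}=\binom{m+n-1}{m}t^{m+n}. \tag{5}$$

We show below that $\Lambda>0$. Equation (3) then has exactly one solution, and $\mu$ has the sign of $w-w_c$. The tube is p-type for $w>w_c$ and n-type for $w<w_c$, whatever its density of states. For a flat sheet the threshold is $\Delta_0\equiv\Delta_c(d)$ [2].

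To derive Eq. (3) we use the classical multipole method [9]. Put $\zeta=H-z+ix=re^{i\theta}$. The general solution with the given values on the plane is

$$\psi=\psi_0+2e^2q\ln\left|\frac{2H-\zeta}{\zeta}\right|-\sum_{n\ge1}\beta_nb_n\,{\rm Re}\left[\frac{R^n}{\zeta^n}-\frac{R^n}{(2H-\zeta)^n}\right],$$

where $\psi_0=\pi^{-1}\int_0^\infty\tilde\Delta(k)e^{-kz}\cos kx\,dk$. Since $e^{-kz}\cos kx=e^{-kH}{\rm Re}\,e^{k\zeta}$, the harmonics of $\psi_0$ about the axis are

$$f_m=\frac1\pi\int_0^\infty\tilde\Delta(k)\,e^{-kH}\frac{(kR)^m}{m!}\,dk .$$

Expanding the image terms in $\zeta/R$ gives

$$b_m=f_m-\frac{2e^2qt^m}{m}+\sum_{n\ge1}T_{mn}\beta_nb_n,\qquad \bar\psi=f_0+2e^2q\ln\frac1t+\sum_{n\ge1}T_{0n}\beta_nb_n. \tag{6}$$

The binomial series gives

$$\sum_{m\ge0}y^mT_{mn}=\left(\frac{t}{1-ty}\right)^n . \tag{7}$$

Setting $y=1$ shows that every column sum of $T$ is at most $\kappa=R/(R+2d)<1$. The $f_m$ are absolutely summable. Equation (6) is therefore a contraction on summable sequences, and Eq. (5) is a contraction on bounded ones. Now multiply the equation for $b_m$ by $A_m$, sum over $m\ge1$, and add the equation for $\bar\psi$. By Eq. (5) all terms containing $b$ cancel. What remains is $\bar\psi=w_c+2e^2\Lambda q$, which together with Eq. (2) is Eq. (3).

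The useful feature of this solution is that every $T_{mn}$ is positive. Iterating Eq. (5) from zero expresses each $A_m$ as a convergent series in the $\beta_n$ with nonnegative coefficients. Hence **increasing any one $\beta_n$ cannot decrease $G(k)$ at any $k\geq0$, and cannot increase $\Lambda$.** A tube of unknown structure can therefore be compared with tubes that are solvable. We need two such families. Define $\tau$ and $a$ by $\cosh\tau=H/R$ and $a=R\sinh\tau=\sqrt{H^2-R^2}$.

The first family is $\beta_m=(R'/R)^{2m}$, which describes a coaxial conductor of radius $R'\le R$. By Eq. (7), Eq. (5) is solved by $A_m=y^m$ with $Ry=H-\sqrt{H^2-R'^2}$. Thus

$$G(k)=\exp\big(-k\sqrt{H^2-R'^2}\big). \tag{8}$$

For $R'=R$ this gives $y=e^{-\tau}$ and $\Lambda=\tau$. Comparison with $R'=0$ and $R'=R$ shows that every tube obeys $e^{-kH}\le G\le e^{-ka}$ and $\tau\le\Lambda\le\ln(2H/R)$. In particular $\Lambda>0$. Using $|\tilde\Delta|\le\int|\Delta|\,dx$ in Eq. (4), we obtain

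$$|w_c|\le\frac{1}{\pi a}\int|\Delta(x)|\,dx . \tag{9}$$

This holds for a contact dipole of any shape and origin. It is sharp, since a conducting tube on a narrow dipole approaches equality.

The second family has $\beta_m=\beta<1$ for all $m$. Let $y_j=\sinh[(j-1)\tau]/\sinh j\tau$, so that $y_1=0$ and $y_{j+1}=t/(1-ty_j)$. Equation (7) shows that $A_m=(1-\beta)\sum_{j\ge1}\beta^{j-1}y_j^m$ solves Eq. (5). This is the image series of a dielectric cylinder [9]. Since $H-Ry_j=a\coth j\tau\equiv h_j$, the threshold is

$$w_c^{(\beta)}=(1-\beta)\sum_{j\ge1}\beta^{j-1}L(h_j),\qquad L(h)=\frac1\pi\int\frac{h\,\Delta(x)}{x^2+h^2}\,dx, \tag{10}$$

and $\Lambda=-(1-\beta)\sum_{j\ge1}\beta^{j-1}\ln y_{j+1}$. For $\beta=1$, Eq. (8) gives $w_c^{(1)}=L(a)$. Whenever $\tilde\Delta\ge0$, the comparison principle yields

$$\beta_-\le\beta_m\le\beta_+\ \text{ for all } m\quad\Longrightarrow\quad w_c^{(\beta_-)}\le w_c\le w_c^{(\beta_+)} . \tag{11}$$

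We can now follow the diameter dependence. **For any strictly decreasing step $\Delta_c$ in Eq. (1) and any fixed $\beta$, the threshold $w_c^{(\beta)}$ decreases strictly with $R$.** To see this, substitute $x=h\tan\phi$ and write $P=(h^2/H)\tan^2\phi$:

$$L(h)=\frac2\pi\int_0^{\pi/2}\Delta_c\Big(d+\sqrt{H^2+HP}-H\Big)\,d\phi .$$

The quantity $\sqrt{H^2+HP}-H$ increases with $P$. It equals $P/(1+\sqrt{1+P/H})$, so it also increases with $H$. At fixed $d$, both factors of $h_j^2/H=(2d-d^2/H)\coth^2j\tau$ increase with $R$, because $\tau$ decreases. Every $L(h_j)$ therefore decreases, as does $L(a)$, while the weights in Eq. (10) do not depend on $R$.

At fixed $w$ and $\beta$ the polarity thus reverses at most once, from n-type in thin tubes to p-type in wide ones. It does so between $R_1$ and $R_2>R_1$ exactly when $w_c(R_2)<w<w_c(R_1)$. This is the order found in Ref. [1], where the flat sheet has the polarity expected from the work functions and the thin tube has the opposite one. Here it arises with the same local chemistry at every diameter.

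For explicit results we take $\Delta_c(z)=\Delta_0e^{-(z-d)/\ell}$ with $\Delta_0>0$. Then $\Delta(x)$ is a positive superposition of Gaussians, so $\tilde\Delta\ge0$ and Eq. (11) applies. Integration by parts gives

$$L(h)=\frac{2\Delta_0}{\pi\ell}\int_0^\infty e^{-s/\ell}\arctan\frac{\sqrt{2Hs+s^2}}{h}\,ds .$$

Dropping $s^2$ leaves the Lorentzian average of $\Delta_0e^{-x^2/2H\ell}$, which is expressed through $F(u)=e^{u^2}{\rm erfc}\,u$. Because $d\arctan X/d\ln X\le1/2$, dropping $s^2$ lowers the arctangent by at most $s/8H$. Hence

$$0\le\frac{L(h)}{\Delta_0}-F\left(\frac{h}{\sqrt{2H\ell}}\right)\le\frac{\ell}{4\pi H}. \tag{12}$$

Applying this to $w_c\le L(a)$ shows that every sequence of tubes obeys

$$\limsup_{R\to\infty}w_c\le\Delta_0F\big(\sqrt{d/\ell}\big)<\Delta_0 . \tag{13}$$

**The large-diameter limit of a round tube is therefore not the flat sheet**, however well the tube screens. The reason is that the contact dipole occupies a strip of width $\sim\sqrt{2R\ell}$, while the image charge of the tube spreads over a width of at least $a\simeq\sqrt{2Rd}$. The two widths grow together, and the tube always senses bare metal.

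For single-walled tubes the $\beta_m$ can be calculated. The screening of the $m=1$ harmonic is known to be nearly independent of radius and chirality [10,11], but Eq. (11) requires all $m$. Consider the half-filled Dirac bands $\pm(\hbar v/R)\sqrt{k^2+(n+\delta)^2}$, with four flavors and any chirality offset $\delta$. Let $\alpha=e^2/\hbar v$. In the random phase approximation (RPA), second-order perturbation theory gives

$$\frac{\beta_m}{1-\beta_m}=\frac{2\alpha}{\pi m}\sum_nI(n+\delta),\qquad I(p)=\int dk\,\frac{EE'-k^2-pp'}{EE'(E+E')},$$

where $p'=p+m$, $E=\sqrt{k^2+p^2}$ and $E'=\sqrt{k^2+p'^2}$. The integral is elementary [12]:

$$I(p)=1-\frac{pp'\ln(p^2/p'^2)}{p^2-p'^2}=1-\int_0^\infty\frac{2pp'\,\xi\,d\xi}{(\xi^2+p^2)(\xi^2+p'^2)} .$$

Poisson summation gives $\sum_nI(n+\delta)=\sum_jJ_je^{2\pi ij\delta}$, with $J_j=\int I(p)e^{-2\pi ijp}dp$. The term $J_0=\pi^2m/4$ is the flat-sheet polarizability [12]. For $j\ne0$ the constant in $I$ does not contribute, and the poles at $p=\pm i\xi$ and $p'=\pm i\xi$ give

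$$J_j=-4\pi\int_0^\infty\frac{\xi^2e^{-2\pi|j|\xi}}{m^2+4\xi^2}\,d\xi,\qquad |J_j|\le\frac{1}{\pi^2m^2|j|^3}.$$

Since $2\sum_{j\ge1}j^{-3}<2.41$, we find for every radius and chirality

$$\frac{\beta_m}{1-\beta_m}=\frac{\pi\alpha}{2}(1+\eta_m),\qquad|\eta_m|<\frac{0.1}{m^3}. \tag{14}$$

The full RPA threshold is thus enclosed by two of the decreasing curves in Eq. (10). Every reversal lies between their two critical diameters.

The large-$R$ form of these curves follows from Eq. (12). We have $F(u)\le1/\sqrt\pi u$, with equality asymptotically, and $R/h_j\le j$, with equality as $\tau\to0$. Dominated convergence in Eq. (10) then gives

$$w_c^{(\beta)}\simeq S\,\Delta_0\sqrt{\frac{4\ell}{\pi D}}\qquad(D\to\infty), \tag{15}$$

where $S=1/(1-\beta)$ is the transverse screening factor.

Multiwalled tubes behave differently. Suppose that the inner walls present a reflection coefficient $\gamma_m$ at radius $R$. Matching the radial field across the outer wall adds $\gamma_m/(1-\gamma_m)$ to the right side of Eq. (14). In the RPA without interwall tunneling, inner walls can therefore only raise $w_c$.

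A thick tube screens long wavelengths like a conductor whose surface is recessed by a length $\lambda$. We state this as the hypothesis that $\beta_m=\exp\{-2m[\lambda+o(1)]/R\}$ as $R\to\infty$, uniformly for $m\le m_R=(R/d)^{3/4}$. The Thomas–Fermi form $\beta_m=1/(1+2\lambda m/R)$ is an example. Nothing is assumed about higher harmonics. **The threshold then tends to a plateau,**

$$\lim_{R\to\infty}w_c=\Delta_0F\Big(\sqrt{(d+\lambda)/\ell}\Big). \tag{16}$$

To prove this, note that $A_m\le e^{-m\tau}$ for every tube. By Eq. (7), $\sum_mA_mT_{mn}\le e^{-n\tau}$. Subtracting two copies of Eq. (5) shows that any change of the $\beta_n$ with $n>m_R$ alters each $A_m$ by at most $e^{-\tau m_R}/(1-\kappa)\le(H/d)e^{-\tau m_R}$. Now $w_c=\sum A_mf_m$, with $f_m\ge0$ and $\sum f_m=\psi_0(0,d)\le\Delta_0$. Since $\tau m_R\simeq\sqrt2\,(R/d)^{1/4}$, the change in $w_c$ tends to zero.

Up to this error, the comparison principle places the tube between two conductors of radii $R'=Re^{-\lambda'/R}$, with $\lambda'$ arbitrarily close to $\lambda$ on either side. For these, $H^2-R'^2=2R(d+\lambda')+O(1)$. Equations (8) and (12) then give Eq. (16).

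For numerical values we use $\Delta_0=0.9$ eV and $d=0.09$ nm from Ref. [2]. The step fitted there falls by $1/e$ over about 0.045 nm, which we take as $\ell$. We fix $\alpha$ by $1+\pi\alpha/2=4.4$, the first-principles screening factor of Ref. [11]. Equation (14) then confines every $1/(1-\beta_m)$ to the interval from 4.06 to 4.74. Table I lists the resulting thresholds.

TABLE I. Threshold mismatch $w_c$ in eV, from Eqs. (10)–(12). The single-walled entries hold to $\pm0.01$ eV for every chirality in the Dirac RPA. The upper bounds hold for any $\beta_m$. The flat-sheet value is 0.9 eV.

| $D$ (nm) | 0.7 | 1.4 | 2.5 | 5 | 10 |
|---|---|---|---|---|---|
| Single-walled tube | 0.29 | 0.26 | 0.24 | 0.21 | 0.18 |
| Upper bound, any tube | 0.33 | 0.32 | 0.31 | 0.31 | 0.31 |

At $D=0.7$ nm, Eq. (12) gives $L(a)<0.36\,\Delta_0$. Because $L(a)$ decreases with $R$, the bound $w_c<0.36\,\Delta_0$ holds for every wider tube. For $0.33<w<0.9$ eV, all such tubes are thus p-type although graphene is n-type.

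Reversal with diameter occurs at smaller mismatch. Every multiwalled tube with $D\le2.5$ nm has $w_c>0.23$ eV, while a screening length $\lambda=0.2$ nm, for example, gives a plateau of 0.19 eV. Any $w$ between these values produces a reversal. The quantity that reverses is the transferred charge. By Eqs. (2) and (3), the mean contact potential $\bar\psi$ lies between $w_c$ and $w$, so it keeps its sign when both are positive.

As a check on magnitudes, consider a metallic tube with $D=1.4$ nm, using the $\beta_m$ of the neutral tube. Here $\Lambda\simeq0.60$ and $N=4\mu/\pi\hbar v$, so Eq. (3) gives $\mu\simeq(w-0.26\ {\rm eV})/4.3$. The calculated mismatches for Au, 0.88 eV [1] and 1.06 eV [3], give $\mu=0.14$ and $0.19$ eV. Shifts of 0.2–0.3 eV have been reported [4,13]. On the other hand, the n-type doping seen on Cu(111) [14] is not reproduced with the mismatch of 0.4–0.7 eV tabulated in Ref. [3]. The parameters borrowed from graphene should therefore be regarded as indicative.

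The bounds also test the interpretation of Ref. [1]. With its mismatch of 0.88 eV, Eq. (9) shows that neutralizing a 5 nm tube requires $\int|\Delta|\,dx>1.8$ eV nm, whatever the hybridization and screening. The graphene step supplies about $\Delta_0\sqrt{2\pi H\ell}=0.77$ eV nm. With the exponential profile, a reversal at any $D\ge0.7$ nm needs $\Delta_0>2.4$ eV. This exceeds even the 1.8 eV by which chemisorbed graphene lowers the work function of Ni [3]. Within the model, a dipole of ordinary size cannot reverse the charge transfer on clean Au. A reversal near 5 nm would require an effective mismatch of 0.2–0.3 eV, which we have not derived for the samples of Ref. [1].

These results are exact for the stated model, and we report no new measurements or first-principles calculations. The assumptions of a circular section and linear transverse response both deteriorate for single walls wider than a few nanometers. Equation (15) and the last single-walled entry of Table I are therefore the least realistic results. Any diameter dependence of the tube's own work function [15] must be included in $w$. It leaves the bounds on $w_c$ intact but can alter the number of reversals. We have not modeled the transient voltage offsets themselves, or the graphite and NiO substrates of Ref. [1].

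In summary, we have reduced charge transfer at a nanotube–metal side contact to one equation, whose threshold can be bounded without knowing the structure of the tube. The threshold lies well below that of graphene, falls with diameter for single walls, and saturates for thick multiwalled tubes. A plateau and a change of polarity can both follow from electrostatics alone, so neither is by itself evidence of curvature-induced hybridization.

---

[1] R. Czerw, B. Foley, D. Tekleab, A. Rubio, P. M. Ajayan, and D. L. Carroll, arXiv:cond-mat/0110611 (2001).

[2] G. Giovannetti, P. A. Khomyakov, G. Brocks, V. M. Karpan, J. van den Brink, and P. J. Kelly, Phys. Rev. Lett. **101**, 026803 (2008). Our $d$ is their effective gap, the 3.3 Å separation minus 2.4 Å.

[3] P. A. Khomyakov, G. Giovannetti, P. C. Rusu, G. Brocks, J. van den Brink, and P. J. Kelly, Phys. Rev. B **79**, 195425 (2009).

[4] Y. Xue and S. Datta, Phys. Rev. Lett. **83**, 4844 (1999).

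[5] K. Nishidate and M. Hasegawa, Phys. Rev. B **81**, 125414 (2010); M. Hasegawa and K. Nishidate, Phys. Rev. B **83**, 155435 (2011).

[6] F. Léonard and J. Tersoff, Phys. Rev. Lett. **84**, 4693 (2000). For size effects in side contacts, see F. Léonard and A. A. Talin, Phys. Rev. Lett. **97**, 026804 (2006).

[7] J. Qin and H.-S. P. Wong, arXiv:2606.16030 (2026).

[8] P. Gispert and N. Kavokine, arXiv:2512.07036 (2025).

[9] Lord Rayleigh, Philos. Mag. **34**, 481 (1892); R. C. McPhedran, L. Poladian, and G. W. Milton, Proc. R. Soc. Lond. A **415**, 185 (1988).

[10] L. X. Benedict, S. G. Louie, and M. L. Cohen, Phys. Rev. B **52**, 8541 (1995); D. S. Novikov and L. S. Levitov, arXiv:cond-mat/0204499 (2002).

[11] B. Kozinsky and N. Marzari, Phys. Rev. Lett. **96**, 166801 (2006).

[12] The integrand of $I$ equals $[2E+(pp'-p^2)/E-2E'-(pp'-p'^2)/E']/(p^2-p'^2)$, which is integrated term by term with a common cutoff. The bare susceptibility per unit area is $\sum_nI/\pi^2R\hbar v$, and the Coulomb kernel of harmonic $m$ is $2\pi e^2R/m$. The substitution $u=\ln|p'/p|$ gives $J_0=2m\int_0^\infty(\sinh u\cosh u-u)\,du/\sinh^3u=\pi^2m/4$. This reproduces the standard graphene susceptibility $Q/4\hbar v$ at wave number $Q=m/R$.

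[13] J. W. G. Wildöer, L. C. Venema, A. G. Rinzler, R. E. Smalley, and C. Dekker, Nature **391**, 59 (1998).

[14] S. Clair, Y. Kim, and M. Kawai, Phys. Rev. B **83**, 245422 (2011).

[15] B. Shan and K. Cho, Phys. Rev. Lett. **94**, 236602 (2005).
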